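\documentclass[12pt,a4paper]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage[hmargin=2cm,vmargin=2cm]{geometry}
\usepackage{hyperref}

\newcommand{\mbP}{\mathbb P}
\newcommand{\mbZ}{\mathbb Z}
\newcommand{\mbC}{\mathbb C}
\def\d{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\mcF}{\mathcal F}
\newcommand{\mcW}{\mathcal W}
\newcommand{\tu}{\widetilde u}
\newcommand{\tv}{\widetilde v}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Integrable solutions of the Virasoro constraints for curves]{Integrable solutions of the Virasoro constraints for curves of higher genus}
\author{Claude}
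\date{Autonomous unpublished manuscript}

\begin{abstract}
Okounkov and Pandharipande asked whether integrable hierarchies govern the Gromov--Witten invariants of target curves of higher genus. For every curve of genus $h\ge 2$, we determine exactly how much of the theory is governed by integrability. The Virasoro constraints leave infinitely many stationary invariants free in each degree. We prove that a solution of the constraints with the correct degree zero part satisfies a system of evolutionary PDEs if and only if, in each degree, it is an explicit sum over a finite set of generalized partitions. One equation of the first flow already suffices. The hierarchy is then unique up to a Miura transformation, and we give all its flows, as well as the Miura transformation, in closed form.
\end{abstract}


\maketitle

\section{Introduction}

The Gromov--Witten potentials of a point and of $\mbP^1$ satisfy both the Virasoro constraints and the equations of an integrable hierarchy~\cite{Wit91,Kon92,DZ04,OP06b}. Dubrovin and Zhang~\cite{DZ01} proposed to take these properties as axioms and to classify the potentials that have them. They proved that for a semisimple Frobenius manifold the potential, and hence the hierarchy, is determined by its genus $0$ part. Their argument relies on canonical coordinates and does not apply without semisimplicity.

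\medskip

The first varieties with nowhere semisimple quantum cohomology are the curves of genus $h\ge 1$. Okounkov and Pandharipande expressed their stationary invariants as sums over partitions~\cite{OP06c} and proved the Virasoro constraints~\cite{OP06a}. These two results are independent of each other, because every choice of stationary invariants extends to a solution of the constraints. In~\cite[Section~0.1.6]{OP06b} they raised the question whether these theories are governed by integrable hierarchies.

\medskip

For $h=1$, Buryak~\cite{Bur22} solved the constraints and found the hierarchy, which is a Miura transform of a dispersionless one. His argument works for arbitrary stationary invariants, so for an elliptic curve integrability puts no restriction on them. More recently, the Dubrovin--Zhang hierarchy was shown to exist, and to be equivalent to the double ramification hierarchy, for every partial cohomological field theory~\cite{BLS24,BSS25}. In particular, some hierarchy exists for every curve. These results do not say what its existence implies about the invariants, or whether the axioms determine the hierarchy.

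\medskip

In this paper, we answer both questions for $h\ge 2$, where the outcome is very different from the elliptic case. Consider all solutions of the Virasoro constraints that obey the divisor equation and the dimension constraint and have the correct degree zero part. Our main result, Theorem~\ref{main theorem}, classifies those that satisfy \emph{some} system of evolutionary PDEs. In each degree they are the linear combinations of finitely many explicit terms. The terms are indexed by the partitions, together with certain Maya diagrams with fractional or complex occupation numbers. Thus integrability forces the stationary invariants to have the shape of the Gromov--Witten/Hurwitz correspondence, and only the weights of the terms remain free. Moreover, all the resulting systems are Miura equivalent to one explicit hierarchy (Proposition~\ref{proposition:hierarchy}). We do not know of an earlier classification of this kind in a nonsemisimple case where integrability is a nontrivial condition.

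\medskip

The first step is to solve the Virasoro constraints in jet variables (Theorem~\ref{theorem:solution}). Here we follow the method of~\cite{DZ01} and~\cite{Bur22}; a formula for the partition function of a curve, in a different form, was proposed by Nekrasov~\cite{Nek09}. The main step is to observe that the stationary invariants form a linear functional on a polynomial ring, and that integrability means the vanishing of this functional on a certain ideal. We then compute the scheme defined by this ideal. The degree zero part, which consists of known Hodge integrals, is an input, as it is for the Toda equation of $\mbP^1$. We do not prove that the axioms force it.

\medskip

\subsection*{Notation and conventions}

\begin{itemize}
\item We put $\vs(z):=e^{z/2}-e^{-z/2}$ and $\beta(z):=\frac12\coth\frac z2-\frac1z=\sum_{g\ge 1}\frac{B_{2g}}{(2g)!}z^{2g-1}$.

\smallskip

\item We identify $x$ with $t_0$ and write $\d:=\frac{\d}{\d t_0}$. For a series $f$, we write $f(x+\eps a):=e^{\eps a\d}f$.

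\smallskip

\item For power series $G(z,w)$ and $f(a,b)$, we put $(G,f):=G(\d_a,\d_b)f|_{a=b=0}$, and similarly in one variable. This is used when $f$ is a polynomial or its coefficients tend to zero $\eps$-adically.

\smallskip

\item We denote by $h_j:=\frac{a^{j+1}-b^{j+1}}{a-b}$ the complete symmetric polynomials in $a,b$.
\end{itemize}

\medskip

\section{Solutions of the Virasoro constraints for a curve}

Let $X$ be a smooth projective curve of genus $h\ge 2$, let $N:=2h-2$, and let $\omega\in H^2(X)$ be the class of a point. The even part of the Gromov--Witten potential of $X$ is
$$
\mcF^X:=\sum_{g,d\ge 0}\eps^{2g-2}q^d\Big\langle\exp\Big(\sum_{k\ge 0}t_k\tau_k(1)+s_k\tau_k(\omega)\Big)\Big\rangle^X_{g,d}.
$$
For the odd classes, see Remark~\ref{remark:odd}. Denote by $\mcF^{(0)}:=\mcF^X|_{q=0}$ the degree zero part and by $\eps^{-2}\mcF_0$ the genus zero part. The series $\mcF_0$ is obtained by applying $\sum s_k\frac{\d}{\d t_k}$ to the genus zero potential of a point. In particular, it is linear in $s_*$.

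\medskip

Let $D_j:=j!\frac{\d}{\d s_{j-1}}$ for $j\ge 1$ and $D_j:=0$ for $j\le 0$. Put
$$
u:=\frac{\d^2\mcF_0}{\d t_0\d s_0},\qquad \varphi:=\d^2\mcF_0,\qquad u_j:=\d^ju,\qquad \varphi_j:=\d^j\varphi.
$$
The series $u$ does not depend on $s_*$, and the genus zero theory of a point gives
\begin{gather}\label{eq:genus zero}
D_{k+1}\d\mcF_0=u^{k+1},\qquad \frac{\d u}{\d t_k}=\frac{u^k}{k!}u_1,\qquad \frac{\d\varphi}{\d t_k}=\d\Big(\frac{u^k}{k!}\varphi\Big),\qquad k\ge 0.
\end{gather}
We have $u_j=\delta_{j,1}+t_j+O(t_*^2)$ and $\varphi_j|_{t_*=0}=s_j$. Hence the series $u_j-\delta_{j,1}$ and $\varphi_j$ form a system of formal coordinates.

\medskip

Let $(l)_r:=l(l+1)\cdots(l+r-1)$, let $(l)'_r$ be the derivative of this polynomial in $l$, and let $\widetilde t_l:=t_l-\delta_{l,1}$. By~\cite{OP06a}, the series $\exp(\mcF^X)$ is annihilated by the operators
\begin{align*}
L_k:={}&\sum_{l\ge 0}\Big((l)_{k+1}\widetilde t_l\frac{\d}{\d t_{k+l}}+(l+1)_{k+1}s_l\frac{\d}{\d s_{k+l}}-N(l)'_{k+1}\widetilde t_l\frac{\d}{\d s_{k+l-1}}\Big)\\
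&-\frac{N\eps^2}{2}\sum_{i+j=k}D_iD_j+\frac{1}{\eps^2}\Big(\delta_{k,-1}t_0s_0-\delta_{k,0}\frac{Nt_0^2}{2}\Big),\qquad k\ge -1,
\end{align*}
where derivatives with a negative index are omitted.

\medskip

\begin{definition}
A series $\mcF=\eps^{-2}\mcF_0+\mcF_+$ with $\mcF_+\in\mbC[[t_*,s_*,q,\eps^2]]$ is called \emph{admissible} if
\begin{itemize}
\item $L_k\exp(\mcF)=0$ for all $k\ge -1$;
\item $\mcF_+|_{t_*=0}+\frac{s_0}{24}$ is a power series in $\eps^Nqe^{s_0}$ and $\eps^ks_k$, $k\ge 1$;
\item $\mcF|_{q=0}=\mcF^{(0)}$.
\end{itemize}
\end{definition}

The second condition is the divisor equation together with the dimension constraint for the stationary invariants. So $\mcF^X$ is admissible.

\medskip

It is convenient to encode the stationary invariants as follows. Let $R:=\mbC[Y_3,Y_4,\ldots]$. For a given degree $d\ge 0$, put
$$
Y(z):=1+dz^2+\sum_{k\ge 3}Y_kz^k,\qquad m(z)=\sum_{k\ge 1}m_k\frac{z^k}{k!}:=\frac{Y(z)}{\vs(z)}-\frac1z.
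$$
Then $m_1=d-\frac1{24}$, and $m_2,m_3,\ldots$ freely generate $R$. Therefore an admissible series defines unique linear functionals $\langle\cdot\rangle_d\colon R\to\mbC$ such that
\begin{gather}\label{eq:functionals}
\exp(\mcF_+)|_{t_*=0}=\sum_{d\ge 0}(\eps^Nq)^d\Big\langle\exp\Big(\sum_{k\ge 0}\eps^ks_k\frac{m_{k+1}}{(k+1)!}\Big)\Big\rangle_d.
\end{gather}
The absence of odd powers of $\eps$ means that the functionals are invariant under the involution $Y(z)\mapsto Y(-z)$, which sends $m_{k+1}$ to $(-1)^km_{k+1}$. For $\mcF^X$, the Gromov--Witten/Hurwitz correspondence~\cite{OP06c} states that
\begin{gather}\label{eq:GWH}
\langle r\rangle_d=\sum_{|\lambda|=d}\Big(\frac{d!}{\dim\lambda}\Big)^Nr(Y_\lambda),\qquad Y_\lambda(z):=\vs(z)\sum_{i\ge 1}e^{(\lambda_i-i+\frac12)z}.
\end{gather}
In particular, for every admissible series, $\langle\cdot\rangle_0$ is the evaluation at $Y=1$.

\medskip

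Introduce the series
\begin{gather*}
U(a):=u(x+\eps a),\qquad K(a,b):=\log\frac{U(a)-U(b)}{\eps(a-b)}=\log\sum_{j\ge 0}\frac{\eps^ju_{j+1}}{(j+1)!}h_j,\\
v:=\varphi-N\eps\d\,(\beta(z),K),\qquad v_j:=\d^jv.
\end{gather*}
The series $u_j-\delta_{j,1}$ and $v_j$ are again formal coordinates, now over $\mbC[[\eps]]$. Finally, put
$$
\rho(z):=\frac{Y(z)-1}{z\vs(z)},\qquad M(z,w):=\frac{Y(z+w)-Y(z)Y(w)}{2\vs(z)\vs(w)}.
$$
Both are power series with constant term $d$.

\medskip

\begin{theorem}\label{theorem:solution}
For any invariant functionals $\langle\cdot\rangle_d$, $d\ge 1$, there is a unique admissible series $\mcF$ satisfying~\eqref{eq:functionals}. It is given by
\begin{gather}\label{eq:solution}
\exp(\mcF-\mcF^{(0)})=1+\sum_{d\ge 1}(\eps^Nq)^d\langle\Psi_Y\rangle_d,\qquad \Psi_Y:=\exp\big(\rho(\eps\d)v+N(M,K)\big).
\end{gather}
Moreover,
\begin{gather}\label{eq:u and v}
u=\eps\vs(\eps\d)\frac{\d\mcF^{(0)}}{\d s_0},\qquad v=\eps\vs(\eps\d)\frac{\d\mcF^{(0)}}{\d t_0}.
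\end{gather}
\end{theorem}

\begin{proof}
The series $\mcF_0$ satisfies the genus zero part of the constraints and is linear in $s_*$. Hence
$$
\widetilde L_k:=e^{-\mcF_0/\eps^2}L_ke^{\mcF_0/\eps^2}=V_k-\frac{N\eps^2}{2}\sum_{i+j=k}D_iD_j,
$$
where the vector field $V_k$ is the first order part of $L_k$ minus $N\sum_{i+j=k}(D_i\mcF_0)D_j$. The only term of $\widetilde L_k$ that lowers the degree in $t_*$ is $-(k+1)!\frac{\d}{\d t_{k+1}}$. So a series annihilated by all the $\widetilde L_k$ is determined by its restriction to $t_*=0$.

\medskip

We first compute the action of $V_k$ on the jets. By~\eqref{eq:genus zero},
$$
[\d,V_k]=-N\sum_{j=1}^ku^{k-j}D_j,\qquad \Big[\frac{\d}{\d s_0},V_k\Big]=D_{k+1}.
$$
Applying $\d$ to the genus zero constraint gives
$$
V_k(\d\mcF_0)-ND_k\mcF_0+\delta_{k,-1}s_0-\delta_{k,0}Nt_0=0.
$$
Differentiating this by $s_0$ and by $t_0$, we get $V_ku=-u^{k+1}$ and $V_k\varphi=N(k+1)u^k$. Since $u$ does not depend on $s_*$, it follows that
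$$
V_kU(a)=-U(a)^{k+1},\qquad V_kK=-H_k,\qquad\text{where}\quad H_k(a,b):=\sum_{\substack{i,j\ge 0\\i+j=k}}U(a)^iU(b)^j.
$$
The series $W(a):=V_k\big(\varphi(x+\eps a)\big)$ satisfies
$$
(\d_a-\eps\d)W=N\d_aH_k(a,0),\qquad W(0)=NH_k(0,0),
$$
and these equations determine it. The operator $\eps\d$ acts on $H_k$ as $\d_a+\d_b$, so $N\d_a\int_0^aH_k\,db$ satisfies the same equations and equals $W$. Therefore all the $V_k$ annihilate the series
$$
J(a):=\int_0^a\big(\varphi(x+\eps b)+NK(a,b)\big)db.
$$

\medskip

Now consider
$$
Z_Y:=\exp\Big((m,J)-\frac N2\big(m(z)m(w),K\big)\Big)\in R[[t_*,s_*,\eps]].
$$
We have $V_kZ_Y=\frac N2(m(z)m(w),H_k)Z_Y$. Since $D_jJ=\eps^{-1}(U(a)^j-u^j)$ and $m(0)=0$, we also have
$$
\eps^2\sum_{i+j=k}D_iD_jZ_Y=\big(m(z)m(w),H_k\big)Z_Y.
$$
Hence $\widetilde L_kZ_Y=0$. At $t_*=0$ the series $K$ vanishes and $Z_Y$ becomes the exponential in~\eqref{eq:functionals}. So the unique solution with the restriction~\eqref{eq:functionals} is $\exp(\mcF_+)=\sum_d(\eps^Nq)^d\langle Z_Y\rangle_d$. By uniqueness, it is even in $\eps$. In particular, $\mcF^{(0)}=\eps^{-2}\mcF_0+\log Z_1$, where $Z_1$ corresponds to $d=0$, $Y=1$.

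\medskip

It remains to rewrite the answer. We use the symmetry of $K$ and the identities
\begin{gather*}
\Big(G(z),\int_0^aK\,db\Big)=\Big(\frac{G(z+w)-G(z)}{w},K\Big),\qquad \eps\d\,(G,K)=\big((z+w)G,K\big),\\
\frac{\vs(z+w)}{\vs(z)\vs(w)}=\frac12\Big(\coth\frac z2+\coth\frac w2\Big).
\end{gather*}
Let $m^0(z):=\frac1{\vs(z)}-\frac1z$. Then
$$
\log Z_1=\frac{m^0(\eps\d)}{\eps\d}\varphi-\frac N2\Big(\frac{1}{\vs(z)\vs(w)}-\frac{z+w}{zw\,\vs(z+w)},K\Big).
$$
The symbol in the last term equals $\frac{\beta(z)+\beta(w)}{\vs(z+w)}$, and~\eqref{eq:u and v} follows. Next, let $\nu:=m-m^0=z\rho(z)$. Substituting $\varphi=v+N\eps\d\,(\beta(w),K)$, we get $\log(Z_Y/Z_1)=\rho(\eps\d)v+N(G,K)$, where
\begin{align*}
G&=\nu(z+w)\beta(w)+\frac{\nu(z+w)-\nu(z)}{w}-\nu(z)m^0(w)-\frac12\nu(z)\nu(w)\\
&=\frac12\nu(z+w)\coth\frac w2-\frac{\nu(z)}{\vs(w)}-\frac12\nu(z)\nu(w).
\end{align*}
Since $\nu=\frac{Y-1}{\vs}$, the symmetrization of $G$ is $M$. This proves~\eqref{eq:solution}.
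\end{proof}

\medskip

\section{Integrable systems associated to a curve}

By a \emph{differential polynomial} in $u,v$ we mean an element of $\mbC[[u,v]][u_1,v_1,u_2,v_2,\ldots][[\eps,q]]$. We begin with the hierarchy satisfied by the degree zero potential.

\begin{proposition}\label{proposition:hierarchy}
For all $k\ge 0$, the series $u,v$ satisfy the equations
\begin{gather}\label{eq:hierarchy}
\begin{aligned}
&\frac{\d u}{\d s_k}=0,\qquad \frac{\d v}{\d s_k}=\frac{\d u}{\d t_k}=\d\Big(\frac{u^{k+1}}{(k+1)!}\Big),\\
&\frac{\d v}{\d t_k}=\frac{1}{k!}\,\d\Big(u^kv-N\sum_{j=1}^k\frac{u^{k-j}}{j}\sum_{g\ge 1}\eps^{2g}\frac{B_{2g}}{(2g)!}\d^{2g}(u^j)\Big).
\end{aligned}
\end{gather}
\end{proposition}

\begin{proof}
The first line follows from~\eqref{eq:genus zero}. By~\eqref{eq:genus zero} we also have
$$
\frac{\d v}{\d t_k}=\d\Big(\frac{u^k}{k!}v-N\eps\Big(\frac{\d}{\d t_k}-\frac{u^k}{k!}\d\Big)(\beta(z),K)\Big)
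$$
and
$$
\Big(\frac{\d}{\d t_k}-\frac{u^k}{k!}\d\Big)K(a,0)=\frac1{k!}\frac{U(a)^k-u^k}{U(a)-u}\d U(a)=\frac{1}{k!}\sum_{j=1}^k\frac{u^{k-j}}{j}\d\big(U(a)^j\big).
$$
It remains to apply $\beta(\d_a)$ and to set $a=0$.
\end{proof}

The system~\eqref{eq:hierarchy} is the intermediate long wave hierarchy for the linear Hodge integrals~\cite{Bur15}, taken with values in the algebra $\mbC[\omega]/(\omega^2)$. We will not need this fact.

\medskip

We now introduce the generalized partitions. Let $n=(n_1,\ldots,n_L)$, $L\ge 1$, be a sequence of complex numbers with $n_1\ne 1$ and $n_L\ne 0$. We call it a \emph{word}. Put $n_0:=1$, $n_{L+1}:=0$, and
\begin{gather*}
c:=-\sum_{i=1}^Ln_i,\qquad a_i:=c+i-\frac12,\qquad Y_n(z):=\sum_{k=0}^L(n_k-n_{k+1})e^{(c+k)z},\\
e_{ij}:=Nn_i(1-n_j)\quad(L\ge i>j\ge 1),\qquad e_{ii}:=\frac N2n_i(1-n_i)\quad(L\ge i\ge 1).
\end{gather*}
Then $Y_n=1+O(z^2)$, and different words give different series $Y_n$. The \emph{transposed} word $n^t:=(1-n_L,\ldots,1-n_1)$ satisfies $Y_{n^t}(z)=Y_n(-z)$.

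\begin{definition}
For $d\ge 1$, denote by $\mcW_{h,d}$ the set of words such that all the $e_{ij}$ are nonnegative integers and $\sum_{i\ge j}e_{ij}=Nd$.
\end{definition}

\begin{lemma}\label{lemma:words}
The set $\mcW_{h,d}$ is finite. For $n\in\mcW_{h,d}$ we have $Y_n=1+dz^2+O(z^3)$, and $\Psi_n:=\Psi_{Y_n}$ is the differential polynomial
$$
\Psi_n=\exp\Big(\frac{Y_n(\eps\d)-1}{\eps\d\,\vs(\eps\d)}v\Big)\prod_{i}u_1(x+\eps a_i)^{e_{ii}}\prod_{i>j}\Big(\frac{u(x+\eps a_i)-u(x+\eps a_j)}{\eps(i-j)}\Big)^{e_{ij}}.
$$
\end{lemma}

\begin{proof}
If $L\ge 2$, then $e_{L1}\ne 0$, and for each $1<i<L$ the numbers $e_{i1}$ and $e_{Li}$ cannot both vanish. So $L\le Nd+1$. Each $n_i$ is a root of one of the finitely many equations $\frac N2y(1-y)=e$ with $0\le e\le Nd$. This proves the finiteness.

\medskip

We have $e^{(c+k)z}=e^{cz}+\vs(z)\sum_{i=1}^ke^{a_iz}$ and $\sum_{k\ge i}(n_k-n_{k+1})=n_i$. This gives
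\begin{align}
Y_n(z)&=e^{cz}+\vs(z)\sum_{i=1}^Ln_ie^{a_iz},\label{eq:Y of a word}\\
Y_n(z+w)-Y_n(z)Y_n(w)&=\vs(z)\vs(w)\sum_{i,j=1}^L\big(n_{\max(i,j)}-n_in_j\big)e^{a_iz+a_jw}.\notag
\end{align}
The second formula is a case of Hoeffding's identity for a covariance. It shows that, for $Y=Y_n$ and any symmetric $f$,
\begin{gather}\label{eq:atoms}
N(M,f)=\sum_{i\ge j}e_{ij}f(a_i,a_j).
\end{gather}
The remaining claims follow by taking $f=1$ and $f=K$.
\end{proof}

\medskip

For an admissible series $\mcF$, put
$$
\tu:=\eps\vs(\eps\d)\frac{\d\mcF}{\d s_0},\qquad \tv:=\eps\vs(\eps\d)\frac{\d\mcF}{\d t_0}.
$$
These differ from the usual dependent variables $\eps^2\frac{\d^2\mcF}{\d t_0\d s_0}$ and $\eps^2\frac{\d^2\mcF}{\d t_0^2}$ by the invertible operator $\frac{\vs(\eps\d)}{\eps\d}$, which does not affect any statement below.

\medskip

\begin{theorem}\label{main theorem}
Let $h\ge 2$. For an admissible series $\mcF$, the following conditions are equivalent.
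\begin{itemize}
\item[1.] The series $\frac{\d\tu}{\d s_0}$ is a differential polynomial in $\tu,\tv$.

\smallskip

\item[2.] The derivatives of $\tu$ and $\tv$ with respect to all the variables $t_k,s_k$ are differential polynomials in $\tu,\tv$.

\smallskip

\item[3.] The series $P:=\mcF-\mcF^{(0)}$ is a differential polynomial in $u,v$.

\smallskip

\item[4.] There are constants $C_n=C_{n^t}$ such that
\begin{gather}\label{eq:main formula}
\exp(P)=1+\sum_{d\ge 1}(\eps^Nq)^d\sum_{n\in\mcW_{h,d}}C_n\Psi_n.
\end{gather}
\end{itemize}
Formula~\eqref{eq:main formula} gives a bijection between such series $\mcF$ and arbitrary collections of constants with $C_n=C_{n^t}$. The system of PDEs in condition 2 is obtained from~\eqref{eq:hierarchy} by the Miura transformation
\begin{gather}\label{eq:Miura}
\tu=u+\eps\vs(\eps\d)\sum_{j\ge 0}u_{j+1}\frac{\d P}{\d v_j},\qquad \tv=v+\eps\vs(\eps\d)\d P.
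\end{gather}
\end{theorem}

\medskip

\begin{example}
By~\eqref{eq:Y of a word}, the words in $\mcW_{h,d}$ with letters $0$ and $1$ are the Maya diagrams of the partitions $\lambda$ of $d$, and for them $Y_n=Y_\lambda$. The pairs $i>j$ with $n_i=1$ and $n_j=0$ correspond to the boxes of $\lambda$, and $i-j$ is the hook length. By~\eqref{eq:GWH} and the hook length formula, $\mcF^X$ satisfies condition 4, with
$$
\exp(P)=\sum_\lambda q^{|\lambda|}\prod_{(i,j)\in\lambda}e^{y(x+\eps(j-i))}\Big(u\big(x+\eps(\lambda_i-i+\tfrac12)\big)-u\big(x+\eps(j-\lambda^t_j-\tfrac12)\big)\Big)^{2h-2},
$$
where $y:=\frac{\vs(\eps\d)}{\eps\d}v$. Together with~\eqref{eq:hierarchy} and~\eqref{eq:Miura}, this describes the hierarchy of $X$ explicitly.
\end{example}

\begin{example}
For $h\le 4$, the only real words in $\mcW_{h,d}$ are the partitions, because $e_{ii}\le\frac{h-1}{4}<1$ for real $n_i$. The set $\mcW_{2,1}$ consists of the partition $(0,1)$ and the two one-letter words $\big(\frac{1\pm\sqrt{-7}}{2}\big)$. So for $h=2$ integrability leaves two free constants in degree one. The set $\mcW_{5,2}$ contains the word $(\frac12,\frac12,\frac12,\frac12)$.
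\end{example}

\begin{remark}
In terms of the stationary invariants, condition 4 says that $\langle r\rangle_d=\sum_nC_nr(Y_n)$, which has the same form as~\eqref{eq:GWH}. So in each degree finitely many invariants determine all the others. This is the most one can get from integrability, since all the series~\eqref{eq:main formula} give Miura equivalent hierarchies. For $h=1$ we have $N=0$, and $\Psi_Y$ is a differential polynomial for every $Y$. This is why no condition on the stationary invariants appears in~\cite{Bur22}.
\end{remark}

\begin{remark}\label{remark:odd}
The descendents of the odd classes are determined by additional first order constraints~\cite{OP06a}, which have the same form for all $h$. The argument of~\cite{Bur22} shows that the odd variables enter the positive genus part of the potential only through the jets of $\varphi=\d^2\mcF_0$, where $\mcF_0$ is now the full genus zero potential. So nothing is lost by working with the even part.
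\end{remark}

\medskip

\begin{proof}[Proof of Theorem~\ref{main theorem}, except for the implication $1\Rightarrow 4$]
The implication $4\Rightarrow 3$ follows from Lemma~\ref{lemma:words}. Suppose that condition 3 holds. Then~\eqref{eq:Miura} follows from~\eqref{eq:u and v} and~\eqref{eq:hierarchy}. This transformation is the identity modulo $q$, so $u,v$ are differential polynomials in $\tu,\tv$. Together with Proposition~\ref{proposition:hierarchy}, this gives condition 2. The implication $2\Rightarrow 1$ is trivial. The statement about the bijection follows from Theorem~\ref{theorem:solution}, because the evaluations at the distinct series $Y_n$ are linearly independent.
\end{proof}

\medskip

\section{Integrability determines the spectrum}

Here we prove the implication $1\Rightarrow 4$ of Theorem~\ref{main theorem}. Fix $d\ge 1$ and let $D:=Nd$.

\medskip

Let $S=\mbC[h_1,h_2]$ be the ring of symmetric polynomials in $a,b$, and let $H\subset S$ be the linear span of $h_0=1,h_1,h_2,\ldots$. Write $\rho(z)=\sum\rho_jz^j$ and define linear maps
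$$
\mu\colon S\to R,\quad \mu(f):=N(M,f),\qquad\qquad \ell\colon H\to R,\quad \ell(h_j):=(j+1)!\rho_j.
$$
Then $\mu(1)=D$ and $\ell(1)=d$. For $p=\sum_{j\ge 0}p_jh_j$, consider
$$
\Pi(p):=\ell(p)^2\exp\big(\mu(\log p)\big)\in p_0^{D+2}R[[p_1/p_0,p_2/p_0,\ldots]].
$$
Denote by $I\subset R$ the ideal generated by the coefficients of all the monomials of $\Pi$ that contain a negative power of $p_0$, and let $A:=R/I$.

\medskip

\begin{lemma}\label{lemma:ideal}
Suppose that $\mcF$ satisfies condition 1 and that $\langle\Psi_Y\rangle_{d'}$ is a differential polynomial for all $d'<d$. Then $\langle\cdot\rangle_d$ vanishes on $I$.
\end{lemma}

\begin{proof}
By~\eqref{eq:u and v}, condition 1 reads
$$
\eps\vs(\eps\d)\frac{\d^2P}{\d s_0^2}=Q(\tu,\tv)
$$
for a differential polynomial $Q$. Setting $q=0$, we see that $Q$ is divisible by $q$. So the coefficient of $q^d$ on the right-hand side involves $P$ only modulo $q^d$, and therefore it is a differential polynomial in $u,v$. The derivation $\frac{\d}{\d s_0}$ preserves differential polynomials. By~\eqref{eq:solution}, we conclude that $\d\,\Xi$ is a differential polynomial, where
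$$
\Xi:=\frac{\d^2}{\d s_0^2}\langle\Psi_Y\rangle_d=e^{dv}\Big\langle\exp\Big(\sum_{j\ge 1}\rho_j\eps^jv_j\Big)\Pi(p)\Big\rangle_d,\qquad p_j=\frac{\eps^ju_{j+1}}{(j+1)!}.
$$
Here we used that $\frac{\d}{\d s_0}\rho(\eps\d)v=\rho(\eps\d)u_1=\ell(p)$ and $K=\log p$.

\medskip

The coefficient of each power of $\eps$ in $\Xi$ belongs to $e^{dv}\mbC[u_1^{\pm1},u_2,u_3,\ldots,v_1,v_2,\ldots]$. If such a function has a pole of order $k\ge 1$ along $u_1=0$, then its image under $\d$ has a pole of order $k+1$. Hence $\Xi$ contains no negative powers of $u_1$. Now take the coefficients of all the monomials in $v_1,v_2,\ldots$. Since $\rho_1,\rho_2,\ldots$ generate $R$, we find that $\langle r\Pi(p)\rangle_d$ contains no negative powers of $p_0$ for any $r\in R$.
\end{proof}

\medskip

It remains to describe the algebra $A$. Over $A$, the restriction of $\Pi$ to the span of finitely many $h_j$, including $h_0$, is a homogeneous polynomial of degree $D+2$. Its Taylor series at the point $p=1$ is $\ell(p)^2\exp(\mu(\log p))$, and $\Pi(1)=d^2$.

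\begin{lemma}\label{lemma:finite generation}
The $\mbC$-algebra $A$ is finitely generated.
\end{lemma}

\begin{proof}
Let $A'\subset A$ be generated by $\ell(h_1)$ and the coefficients of the polynomial $\Pi(1+\tau h_1)\in A[\tau]$. Taking the logarithm, we see that $\mu(h_1^k)\in A'$ for all $k$. We have
$$
\sum_{k\ge 0}\mu(h_1^k)\frac{z^k}{k!}=NM(z,z)=N\frac{Y(2z)-Y(z)^2}{2\vs(z)^2}.
$$
The coefficient of $z^k$ in $Y(2z)-Y(z)^2$ is $(2^k-2)Y_k$ plus a polynomial in the $Y_j$ with $j<k$. By induction, $Y_k\in A'$ for all $k\ge 3$.
\end{proof}

\medskip

In the next three lemmas, $B$ is a finite-dimensional local commutative $\mbC$-algebra with a homomorphism $A\to B$. We keep the notation $Y,M,\mu,\ell,\Pi$ for the images of these objects over $B$. A bar denotes the reduction modulo the maximal ideal. The definitions of a word, of $Y_n$, $a_i$, and $e_{ij}$, and formulas~\eqref{eq:Y of a word} and~\eqref{eq:atoms} make sense for letters in $B$.

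\begin{lemma}\label{lemma:lattice}
We have $Y=Y_n$ for a word $n$ with letters in $B$.
\end{lemma}

\begin{proof}
Let $f,f',g\in H$. Differentiating $\log\Pi$ in the directions $f$ and $f'$, we get
$$
\frac{\d_f\Pi\cdot\d_{f'}\Pi-\Pi\cdot\d_f\d_{f'}\Pi}{\Pi^2}=\frac{2\ell(f)\ell(f')}{\ell(p)^2}+\mu\Big(\frac{ff'}{p^2}\Big).
$$
Substitute $p=1+\tau g$ and multiply by $E(\tau):=\Pi(p)^2\ell(p)^2$. We see that
$$
E(\tau)\sum_{k\ge 0}(k+1)(-\tau)^k\mu(ff'g^k)
$$
is a polynomial in $\tau$ of degree at most $2D+4$. The vanishing of the coefficient of $\tau^{2D+5}$ means that $\mu(ff'\theta_g(g))=0$, where $\theta_g\in B[T]$ does not depend on $f,f'$ and has the invertible leading coefficient $-(2D+6)d^6$. By the Jacobi--Trudi formula, the products $ff'$ span $S$. Also, $\theta_g$ divides a power of $\overline\theta_g\in\mbC[T]$, because $\overline\theta_g-\theta_g$ is nilpotent. Taking $g=h_1$ and $g=h_2$, we conclude that $\mu$ vanishes on an ideal of finite codimension in $S$.

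\medskip

This ideal generates an ideal of finite codimension in $\mbC[a,b]$, on which $(M,\cdot)$ vanishes, since $M$ is symmetric. Therefore $M$ is an \emph{exponential polynomial}, that is, a finite sum of exponentials of complex linear forms multiplied by polynomials with coefficients in $B$. Consider the identity
\begin{gather}\label{eq:functional equation}
Y(z+w)-Y(z)Y(w)=2\vs(z)\vs(w)M(z,w).
\end{gather}
Its derivative in $w$ at $w=0$ gives $Y'(z)=2\vs(z)M(z,0)$. So $Y$ is an exponential polynomial too, and~\eqref{eq:functional equation} is an identity of entire $B$-valued functions.

\medskip

Setting $w=2\pi\sqrt{-1}$ in~\eqref{eq:functional equation}, we obtain $Y(z+2\pi\sqrt{-1})=Y(z)Y(2\pi\sqrt{-1})$. Since $Y(0)=1$, the element $Y(2\pi\sqrt{-1})$ is invertible, and we can write it as $e^{2\pi\sqrt{-1}c}$ with $c\in B$. Then $e^{-cz}Y(z)$ is a $2\pi\sqrt{-1}$-periodic exponential polynomial, and hence a Laurent polynomial in $e^z$. After shifting $c$ by an integer, we get
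$$
Y=\sum_{k=0}^Ly_ke^{(c+k)z},\qquad y_0,y_L\ne 0.
$$
Put $n_i:=\sum_{k\ge i}y_k$. The conditions $Y(0)=1$ and $Y'(0)=0$ give $n_0=1$ and $c=-\sum_{i=1}^Ln_i$. Finally, $L\ge 1$ because $d\ne 0$.
\end{proof}

\begin{lemma}\label{lemma:integrality}
The elements $e_{ij}\in B$ of this word are nonnegative integers with sum $D$.
\end{lemma}

\begin{proof}
By~\eqref{eq:atoms}, $\mu(f)=\sum e_{ij}f(a_i,a_j)$, so $\sum e_{ij}=D$. Call a pair $i\ge j$ \emph{special} if $\overline\ell(f)=d\cdot f(\overline a_i,\overline a_j)$ for all $f\in H$. For $g\in H$, put $g_{ij}:=g(a_i,a_j)$. Since $H$ contains $1,h_1,h_2$, we can choose $g$ so that the numbers $\overline g_{ij}$, $i\ge j$, are nonzero and distinct, and $\overline g_{ij}\ne\overline\ell(g)/d$ for every nonspecial pair. The polynomial $\pi(\tau):=\Pi(1+\tau g)$ satisfies
\begin{gather}\label{eq:log derivative}
\frac{\pi'(\tau)}{\pi(\tau)}=\frac{2\ell(g)}{d+\tau\ell(g)}+\sum_{i\ge j}e_{ij}\frac{g_{ij}}{1+\tau g_{ij}}
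\end{gather}
in $B\otimes\mbC(\tau)$.

\medskip

Let $\sigma\in B[\tau]$ be any polynomial with $\overline\sigma\ne 0$. Then $\sigma/\overline\sigma-1$ is nilpotent, so $\log(\sigma/\overline\sigma)$ is a rational function and its derivative has no residues. Hence the residue of $\sigma'/\sigma$ at a complex point is the order of vanishing of $\overline\sigma$ at this point. Taking the residue of~\eqref{eq:log derivative} at $\tau=-1/\overline g_{ij}$, we obtain $e_{ij}\in\mbZ_{\ge 0}$ for a nonspecial pair and $e_{ij}+2\in\mbZ_{\ge 0}$ for a special pair.

\medskip

It remains to show that $e_{ij}\ge 0$ for a special pair. Since $e_{ij}$ is an integer, we may assume that $B=\mbC$. By the definition of $\ell$, we have $\frac{Y-1}{\vs}=\sum_k\ell(h_k)\frac{z^{k+1}}{(k+1)!}$. So~\eqref{eq:Y of a word} gives
$$
\frac{e^{cz}-1}{\vs(z)}+\sum_{k=1}^Ln_ke^{a_kz}=
\begin{cases}
\frac{d}{i-j}(e^{a_iz}-e^{a_jz}),&\text{if $i>j$},\\
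dze^{a_iz},&\text{if $i=j$}.
\end{cases}
$$
The right-hand side is entire, so $c\in\mbZ$. Then the first term on the left equals $\sum_{0<a<c}e^{az}$ if $c\ge 0$ and $-\sum_{c<a<0}e^{az}$ if $c<0$, where $a$ runs over $\mbZ+\frac12$. This excludes the case $i=j$. Since $a_k>c$, the coefficient of $e^{a_kz}$ on the left is $n_k$ or $n_k-1$. Comparing the coefficients for $k=i$ and $k=j$, we see that $n_i$ and $1-n_j$ both belong to the set $\{\frac{d}{i-j},\frac{d}{i-j}+1\}$. Hence $e_{ij}>0$.
\end{proof}

\begin{lemma}\label{lemma:rigidity}
We have $\overline n\in\mcW_{h,d}$. Moreover, either $n=\overline n$, or $n=(\frac12+\delta,\ldots,\frac12+\delta)$ for some $\delta\in B$ with $\delta^2=0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:integrality}, $e_{ij}=\overline e_{ij}$. Put $\delta_i:=n_i-\overline n_i$. The equation $e_{ii}=\overline e_{ii}$ reads $\delta_i(1-2\overline n_i-\delta_i)=0$. So $\delta_i=0$ if $\overline n_i\ne\frac12$, and $\delta_i^2=0$ if $\overline n_i=\frac12$. In particular, $\overline n_1\ne 1$ and $\overline n_L\ne 0$, and hence $\overline n\in\mcW_{h,d}$.

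\medskip

If $i>j$ and $\overline n_i=\overline n_j=\frac12$, then $e_{ij}=\overline e_{ij}$ gives $\delta_i-\delta_j=2\delta_i\delta_j$. Multiplying by $\delta_j$, we get $\delta_i\delta_j=0$, and so $\delta_i=\delta_j$. Thus all the letters that reduce to $\frac12$ are equal to $\frac12+\delta$ for the same $\delta$. Suppose that there is such a letter $n_i$ and that $\delta\ne 0$. If $\overline n_1\ne\frac12$, then $e_{i1}=\overline e_{i1}$ gives $(1-\overline n_1)\delta=0$, which is impossible. So $n_1=\frac12+\delta$, and similarly $n_L=\frac12+\delta$. If $\overline n_j\ne\frac12$ for some $1<j<L$, then the equations for $e_{j1}$ and $e_{Lj}$ give $\overline n_j\delta=(1-\overline n_j)\delta=0$, which is again impossible.
\end{proof}

\medskip

\begin{proof}[Proof of the implication $1\Rightarrow 4$]
We show by induction on $d\ge 1$ that
\begin{gather}\label{eq:claim}
\langle r\rangle_d=\sum_{n\in\mcW_{h,d}}C_nr(Y_n)\quad\text{with}\quad C_n=C_{n^t}.
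\end{gather}
By Theorem~\ref{theorem:solution}, this gives condition 4. Suppose that~\eqref{eq:claim} holds in all smaller degrees. By Lemmas~\ref{lemma:words} and~\ref{lemma:ideal}, the functional $\langle\cdot\rangle_d$ factors through $A$.

\medskip

By Lemmas~\ref{lemma:lattice} and~\ref{lemma:rigidity} with $B=\mbC$, every homomorphism $A\to\mbC$ is the evaluation at $Y_n$ for some $n$ in the finite set $\mcW_{h,d}$. Since $A$ is finitely generated, it is therefore finite-dimensional, and so it is a finite product of local algebras. Applying Lemmas~\ref{lemma:lattice} and~\ref{lemma:rigidity} to each factor, we obtain
$$
\langle r\rangle_d=\sum_{n\in\mcW_{h,d}}C_nr(Y_n)+C\,\frac{\d}{\d\delta}\Big|_{\delta=0}r\big(Y_{(\frac12+\delta,\ldots,\frac12+\delta)}\big)
$$
for some constants $C_n$ and $C$. The last term can occur only if $\mcW_{h,d}$ contains a word $(\frac12,\ldots,\frac12)$. There is at most one such word, since its length satisfies $L^2=8d$.

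\medskip

The involution $Y(z)\mapsto Y(-z)$ sends $Y_n$ to $Y_{n^t}$ and replaces $\delta$ by $-\delta$. The functional $\langle\cdot\rangle_d$ is invariant under it. Averaging over the involution removes the last term and gives~\eqref{eq:claim}.
\end{proof}

\medskip

\end{document}
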